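\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Local structure of stationary harmonic functions]{A short proof of the local structure theorem for stationary harmonic functions whose Laplacian is a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stationary harmonic functions, Radon measure, quadratic differential, limiting vorticity}
\subjclass[2020]{Primary 58E50; Secondary 35J20, 30F30}

\begin{document}

\begin{abstract}
Let $h$ be a stationary harmonic function of two variables whose Laplacian $\mu$ is a signed Radon measure. Rodiac proved that locally, up to an additive constant and changes of sign, $h$ is a harmonic function, possibly two-valued, whose zero set carries $\mu$. We give a short proof which treats regular points and critical points of every order by one argument and uses no geometric measure theory. In a conformal chart having the given point on its boundary, $h$ becomes a function of one variable. Its slope is $\pm1$ and has finite variation, so it is constant near the boundary.
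\end{abstract}

\maketitle

\section{Introduction and main results}

In several planar models, the potential created by a large number of vortices in equilibrium is a critical point of the Dirichlet energy for variations of the domain only. Such a potential need not be harmonic, and its Laplacian tells where the vortices accumulate. Throughout, $\Omega$ is an open subset of $\R^2=\C$, $z=x+iy$, and $B_r=\{\zeta\in\C;\ |\zeta|<r\}$.

\begin{definition}
We call a real function $h\in H^1_{\mathrm{loc}}(\Omega)$ \textit{stationary harmonic} when
\[
\omega_h:=(\partial_xh-i\partial_yh)^2
\]
agrees almost everywhere with a holomorphic function, also denoted by $\omega_h$.
\end{definition}

\noindent By Weyl's lemma, this amounts to asking that the tensor $\frac12|\nabla h|^2I-\nabla h\otimes\nabla h$ be divergence-free. We consider pairs $(h,\mu)$ such that
\begin{equation}\label{H1}
h \text{ is stationary harmonic in }\Omega,
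\end{equation}
\begin{equation}\label{H2}
\Delta h=\mu \text{ is a Radon measure in }\Omega .
\end{equation}
The measure may change sign; its total variation $|\mu|$ is finite on compact sets.

Since $|\nabla h|^2=|\omega_h|$, the function $h$ has a locally Lipschitz representative, which is the one we use. If $\omega_h$ vanishes identically near a point, then $h$ is constant and $\mu=0$ near that point. Hence at each point of $\supp\mu$ the function $\omega_h$ has a finite order of vanishing $m\geq0$.

The main result of Rodiac \cite{Rodiac16} consists of the next three statements, according to whether $m$ is zero, even and positive, or odd. They are Theorems 1.1, 1.2 and 1.4 of the arXiv version of that paper.

\begin{thm}\label{theorem1}
Assume \eqref{H1}, \eqref{H2}. Let $z_0\in\supp\mu$ satisfy $h(z_0)=0$ and $\omega_h(z_0)\neq0$. On some neighborhood $V$ of $z_0$ there is a harmonic function $H$, with $\nabla H(z_0)\neq0$, such that either $h=|H|$ in $V$ or $h=-|H|$ in $V$. Moreover $V\cap\supp\mu=\{H=0\}$, and this set is a smooth simple curve diffeomorphic to a line.
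\end{thm}

At a zero of $\omega_h$ several curves may meet, and one sign is no longer enough.

\begin{thm}\label{theorem2}
Assume \eqref{H1}, \eqref{H2}. Let $z_0\in\supp\mu$ be a zero of even order of $\omega_h$, with $h(z_0)=0$. On some neighborhood $V$ of $z_0$ there are a harmonic function $H$, with $\nabla H(z_0)=0$, and a function $\theta:V\to\{\pm1\}$ such that $h=\theta H$ in $V$. In particular $\theta H$ is continuous. The set $V\cap\supp\mu$ is a finite union of smooth curves contained in $\{H=0\}$ and ending at $z_0$.
\end{thm}

If the order is odd, the harmonic function is only defined up to sign.

\begin{thm}\label{theorem3}
Assume \eqref{H1}, \eqref{H2}. Let $z_0\in\supp\mu$ be a zero of odd order of $\omega_h$, with $h(z_0)=0$. There are a neighborhood $V$ of $z_0$, a biholomorphism $\Phi:B_r\to V$ with $\Phi(0)=z_0$, and a unique integer $n\geq1$ with the following properties. The two-valued harmonic function $H_1$ given by
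\[
H_1\circ\Phi(\zeta)=\re\big(\zeta^{n+\frac12}\big)
\]
has a single-valued modulus $H=|H_1|$, with $\nabla H(z_0)=0$, and $h=\theta H$ in $V$ for some $\theta:V\to\{\pm1\}$. In particular $\theta H$ is continuous. The set $V\cap\supp\mu$ is a finite union of smooth curves contained in $\{H=0\}$ and ending at $z_0$.
\end{thm}

We obtain the three theorems as special cases of one statement. Given an integer $m\geq0$, put
\[
p=\frac{m+2}{2}.
\]
The power $\zeta^p$ is defined at least up to sign, so $|\re\zeta^p|$ is single-valued. It vanishes exactly on the $m+2$ rays
\[
L_k=\big\{\rho\, e^{i(2k+1)\pi/(m+2)};\ \rho\geq0\big\},
\]
where $k$ is taken modulo $m+2$. Let $S_k$ be the open sector between $L_{k-1}$ and $L_k$ that contains $e^{2\pi ik/(m+2)}$. Its opening is $\pi/p$.

\begin{thm}\label{main}
Assume \eqref{H1}, \eqref{H2}. Let $z_0\in\Omega$ be a point where $h(z_0)=0$ and where $\omega_h$ has finite order $m\geq0$. There are a biholomorphism $\Phi$ from a disk $B_r$ onto a neighborhood $V$ of $z_0$, with $\Phi(0)=z_0$, and signs $\sigma_k\in\{\pm1\}$ such that
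\begin{equation}\label{formh}
h\circ\Phi(\zeta)=\sigma_k\,|\re\zeta^p|\qquad\text{for }\zeta\in\overline{S_k}\cap B_r .
\end{equation}
If $\Gamma_k=\Phi(L_k\cap B_r)$ and $\mathcal H^1$ denotes arc length, then
\begin{equation}\label{formmu}
\mu_{\lfloor V}=\sum_{k=0}^{m+1}(\sigma_k+\sigma_{k+1})\,|\omega_h|^{1/2}\,\mathcal H^1_{\lfloor\Gamma_k}.
\end{equation}
Consequently
\begin{equation}\label{formsupp}
V\cap\supp\mu=\bigcup_{k\,:\ \sigma_k=\sigma_{k+1}}\Gamma_k .
\end{equation}
\end{thm}

\noindent\textbf{Remark:} As $\Phi$ is conformal, the $\Gamma_k$ are analytic arcs which leave $z_0$ at equal angles $2\pi/(m+2)$. A cyclic sequence of signs changes an even number of times, so the number of arcs in \eqref{formsupp} has the parity of $m$. In particular every zero of odd order of $\omega_h$ belongs to $\supp\mu$.

\medskip

Hypothesis \eqref{H2} cannot be dropped. As observed in \cite{Rodiac16}, a function $h=f(x)$ with $f'=\pm1$ satisfies \eqref{H1} even when the jumps of $f'$ accumulate. Our proof shows that this is the only obstruction, and \eqref{H2} enters the proof of \eqref{formh} only to exclude it.

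Section \ref{context} recalls the origin of the problem and identifies the ideas taken from earlier work. Section \ref{common} contains the whole proof of Theorem \ref{main}. Apart from elementary complex analysis, it uses only the chain rule, the Riesz representation theorem on an interval and Green's formula in a sector. In Section \ref{cases} we read off Theorems \ref{theorem1}, \ref{theorem2} and \ref{theorem3}.

\section{Motivations and earlier work}\label{context}

\subsection{Connections to limiting vorticities}
Sandier and Serfaty \cite{SS03}, \cite[Chapter 13]{SS07} derived \eqref{H1}, \eqref{H2} for limiting vorticities of class $H^{-1}$ of the Ginzburg-Landau equation without magnetic field. The relation with steady Euler flows and with point vortices is explained in \cite[Section 2]{Rodiac16}.

The proof in \cite{Rodiac16} starts from an identity $\nabla h=\theta\nabla H$ with $\theta=\pm1$. At a regular point, the set $\{\theta=1\}$ is shown to have finite perimeter, and its essential boundary is split into Jordan curves by the theorem of Ambrosio, Caselles, Masnou and Morel \cite{ACMM}. The resulting arcs are identified with level curves of $H$ and counted with the coarea formula. Zeros of even order then require an exhaustion by annuli, and zeros of odd order a further division into sectors. The same method is applied to the magnetic problem in \cite{Rodiac19}.

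We keep from \cite{Rodiac16} the sectors, and the principle that each fold of $h$ costs a definite amount of mass. The density $\pm2|\nabla h|$ in \eqref{formmu} also appears there. Sets of finite perimeter, the theorem of \cite{ACMM}, the coarea formula, the exhaustion and the separate treatment of three cases are no longer needed.

\subsection{Connections to quadratic differentials}
Our chart is the natural parameter $w=\int\sqrt{\omega_h}\,dz$ of the quadratic differential $\omega_h\,dz^2$. This parameter and the normal form of Lemma \ref{normal} are classical, see Strebel \cite[\S\S5--7]{Strebel}. We include a proof of the normal form; its power series computation is also made in \cite[Section 5]{Rodiac16}.

It is known as well that, away from the zeros, the natural parameter reduces equations like \eqref{H1} to one variable. Mart\'inez-Finkelshtein and Rakhmanov \cite[Section 5]{MFR} use this reduction for measures whose Cauchy transform has a rational square, after Bergkvist and Rullg\aa rd \cite{BR}. Iwaniec and Onninen \cite[Section 2]{IO} show that a locally Lipschitz solution of the Hopf-Laplace equation with zero Jacobian is constant on vertical arcs; see also \cite{CIKO}. The first step in the proof of Lemma \ref{rectangle} is this known observation.

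What we add is to place the point under study, critical or not, in the middle of a \emph{side} of the coordinate rectangle, and to bound the variation of the slope up to that side. The chart may degenerate there, but the mass of the Laplacian is conformally invariant and does not see the degeneration. This is why the zeros of $\omega_h$ need no separate analysis.

\section{All cases at once: local behavior in a sector}\label{common}

In this section $(h,\mu)$ satisfies \eqref{H1}, \eqref{H2}. If $U\subset\C$ is open and $\Psi:U\to\Omega$ is holomorphic and one-to-one, the conformal invariance of the Dirichlet integral and \eqref{H2} give
\begin{equation}\label{invariance}
\int_U\nabla(h\circ\Psi)\cdot\nabla(\varphi\circ\Psi)=\int_{\Psi(U)}\nabla h\cdot\nabla\varphi=-\int\varphi\,d\mu
\end{equation}
for all $\varphi\in\mathcal C_c^\infty(\Psi(U))$.

\medskip
\noindent\textbf{Idea of the proof of Theorem \ref{main}:} We open each sector conformally into a half-plane, in such a way that $\omega_h$ becomes $1$. Then $h$ depends only on the distance to the edge of the half-plane. Its slope is $\pm1$ and, by \eqref{invariance}, has a limit at the edge. So $h$ is affine near the edge.

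\medskip
The first lemma carries out this argument. It assumes no regularity of $\Psi$ on $\partial Q$.

\begin{lemma}\label{rectangle}
Let $Q=\{s+it;\ 0<s<a,\ |t|<a\}$. Let $\Psi:Q\to\Omega$ be holomorphic and one-to-one, with
\[
(\omega_h\circ\Psi)\,(\Psi')^2=1\qquad\text{and}\qquad|\mu|(\Psi(Q))<+\infty .
\]
Then there are $c\in\R$, $\sigma\in\{\pm1\}$ and $\delta\in(0,a)$ such that
\[
h\circ\Psi(s+it)=c+\sigma s\qquad\text{for }0<s<\delta,\ |t|<a .
\]
\end{lemma}

\begin{proof}
1) The function $u=h\circ\Psi$ is locally Lipschitz, and by the chain rule
\[
(\partial_su-i\partial_tu)^2=(\omega_h\circ\Psi)\,(\Psi')^2=1\quad\text{a.e. in }Q .
\]
Since $u$ is real, $\partial_tu=0$ and $|\partial_su|=1$ almost everywhere. Hence $u(s+it)=f(s)$, where $f$ is Lipschitz on $(0,a)$ and $f'\in\{\pm1\}$ almost everywhere.

2) Fix $\beta\in\mathcal C_c^\infty(-a,a)$ with $\int\beta=1$. For $\alpha\in\mathcal C_c^\infty(0,a)$, apply \eqref{invariance} to the function $\varphi$ defined by $\varphi\circ\Psi(s+it)=\alpha(s)\beta(t)$. We get
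\[
\Big|\int_0^af'\alpha'\,ds\Big|=\Big|\int\varphi\,d\mu\Big|\leq|\mu|(\Psi(Q))\,\|\beta\|_\infty\,\|\alpha\|_\infty .
\]
By the Riesz representation theorem, $f''$ is a finite signed measure $\nu$ on the whole interval $(0,a)$. Thus, for some constant $\sigma$,
\[
f'(s)=\sigma+\nu\big((0,s]\big)\quad\text{for a.e. }s\in(0,a),
\]
and the right-hand side tends to $\sigma$ as $s\to0$. Because $f'$ takes only the values $\pm1$, it follows that $\sigma\in\{\pm1\}$ and that $f'=\sigma$ almost everywhere on some interval $(0,\delta)$.
\end{proof}

The charts will come from the normal form of a holomorphic quadratic differential.

\begin{lemma}\label{normal}
Suppose that $\omega_h$ has order $m\geq0$ at $z_0$, and let $p=(m+2)/2$. There are $R>0$ and a one-to-one holomorphic map $\Phi:B_R\to\Omega$, with image relatively compact in $\Omega$, such that $\Phi(0)=z_0$ and
\begin{equation}\label{normalform}
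\omega_h(\Phi(\zeta))\,\Phi'(\zeta)^2=p^2\zeta^m .
\end{equation}
\end{lemma}

\begin{proof}
We may take $z_0=0$. Near $0$ write $\omega_h=z^mg^2$, with $g=\sum_{j\geq0}a_jz^j$ and $a_0\neq0$. The convergent series $b=\sum_{j\geq0}\frac{a_j}{p+j}z^j$ satisfies $pb+zb'=g$ and $b(0)\neq0$. Hence $b=e^{p\ell}$ near $0$, with $\ell$ holomorphic. The function $\kappa=ze^{\ell}$ satisfies $\kappa(0)=0$, $\kappa'(0)\neq0$ and
\[
p^2\kappa^m(\kappa')^2=z^m\big[p\,e^{p\ell}(1+z\ell')\big]^2=z^m(pb+zb')^2=\omega_h .
\]
We take for $\Phi$ the local inverse of $\kappa$, restricted to a small disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ and $R$ be given by Lemma \ref{normal}.

1) \textit{The function.} For each $k$, using the principal branch of the power, set
\[
\psi_k(w)=e^{2\pi ik/(m+2)}\,w^{1/p},\qquad\re w\geq0 .
\]
This is a homeomorphism from the closed right half-plane onto $\overline{S_k}$, holomorphic in the interior. From $\psi_k^{m+2}=w^2$ and $\psi_k'=\psi_k/(pw)$ we obtain
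\begin{equation}\label{opening}
p^2\psi_k^m(\psi_k')^2=1 .
\end{equation}
Let $Q$ be the rectangle of Lemma \ref{rectangle} with $a=R^p/2$, so that $\psi_k(\overline Q)\subset B_R$. By \eqref{normalform} and \eqref{opening}, and since $|\mu|(\Phi(B_R))<+\infty$, that lemma applies to $\Psi=\Phi\circ\psi_k$. It provides constants $c_k$, $\sigma_k$, $\delta_k$. The function $h\circ\Psi$ is continuous on $\overline Q$ and equals $h(z_0)=0$ at $w=0$. Therefore $c_k=0$ and
\[
h\circ\Phi(\psi_k(w))=\sigma_k\re w\qquad\text{for }\re w\geq0,\ |w|<\delta_k .
\]
If $\zeta=\psi_k(w)$, then $w=\pm\zeta^p$, so $\re w=|\re\zeta^p|$ and $|w|=|\zeta|^p$. This proves \eqref{formh} with $r=\min_k\delta_k^{1/p}$ and $V=\Phi(B_r)$.

2) \textit{The measure.} In $S_k$ we have $|\re\zeta^p|=|\zeta|^p\cos(p\tau)$, where $\tau$ is the angle measured from the bisector and $|\tau|<\pi/(2p)$. This function is harmonic in $S_k$ and, as $p\geq1$, of class $\mathcal C^1$ up to the boundary. Its inner normal derivative on both sides of the sector is $p|\zeta|^{p-1}$. For $\varphi\in\mathcal C_c^\infty(V)$, we combine \eqref{invariance} and \eqref{formh} with Green's formula in each $S_k\cap B_r$. Since $L_k$ is a side of $S_k$ and of $S_{k+1}$, this gives
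\[
\int\varphi\,d\mu=\sum_{k=0}^{m+1}(\sigma_k+\sigma_{k+1})\int_{L_k\cap B_r}\varphi(\Phi(\zeta))\,p|\zeta|^{p-1}\,|d\zeta| .
\]
By \eqref{normalform}, $p|\zeta|^{p-1}=|\omega_h(\Phi(\zeta))|^{1/2}|\Phi'(\zeta)|$, and \eqref{formmu} follows. Finally, the arcs $\Gamma_k$ are closed in $V$ and meet only at $z_0$, and $\omega_h\neq0$ in $V\setminus\{z_0\}$. Hence \eqref{formmu} implies \eqref{formsupp}.
\end{proof}

\section{The three cases}\label{cases}

Let $z_0\in\supp\mu$ with $h(z_0)=0$. We keep the notation of Theorem \ref{main} and set $\kappa=\Phi^{-1}:V\to B_r$ and $V_k=\Phi(S_k\cap B_r)$. In each case we choose $H$ with $|H|=|\re\kappa^p|$, so that $\{H=0\}=\bigcup_k\Gamma_k$. By \eqref{formsupp}, $V\cap\supp\mu$ is then a finite union of analytic arcs contained in $\{H=0\}$ and ending at $z_0$.

\subsection{First case: a point where $\omega_h\neq0$}

\begin{proof}[Proof of Theorem \ref{theorem1}]
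Here $m=0$ and $p=1$. The function $H=\re\kappa$ is harmonic, and $|\nabla H|=|\kappa'|\neq0$. There are only two signs $\sigma_0,\sigma_1$, and by \eqref{formsupp} they are equal, because $z_0\in\supp\mu$. Thus $h=\sigma_0|H|$ in $V$, and
\[
V\cap\supp\mu=\Gamma_0\cup\Gamma_1=\{H=0\}
\]
is the image under $\Phi$ of the vertical diameter of $B_r$.
\end{proof}

\subsection{Second case: a zero of even order of $\omega_h$}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Here $p\geq2$ is an integer, so $H=\re\kappa^p$ is harmonic and $\nabla H(z_0)=0$. The sign of $H$ in $V_k$ is $(-1)^k$. By \eqref{formh} we have $h=\theta H$, with $\theta=(-1)^k\sigma_k$ in $V_k$ and $\theta=1$ on $\{H=0\}$.
\end{proof}

\subsection{Third case: a zero of odd order of $\omega_h$}

\begin{proof}[Proof of Theorem \ref{theorem3}]
Here $m=2n-1$ with $n\geq1$, and $p=n+\frac12$. Let $H_1=\re\kappa^{n+\frac12}$ and $H=|H_1|$. Since $H(z)=O(|z-z_0|^{3/2})$, we have $\nabla H(z_0)=0$. By \eqref{formh} we have $h=\theta H$, with $\theta=\sigma_k$ in $V_k$ and $\theta=1$ on $\{H=0\}$. In any representation of this form, $\max_{|z-z_0|\leq\rho}|h(z)|$ is comparable to $\rho^{n+\frac12}$ as $\rho\to0$, so $n$ is unique.
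\end{proof}

\end{document}
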